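\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\CT}{CT}

\title{A half-page proof that $\sum_k\binom nk^2q^k$ is $q$-log-convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_n(q)=\sum_k\binom nk^2q^k$. Chen, Tang, Wang and Yang proved the conjecture of Liu and Wang that $W_{n-1}W_{n+1}-W_n^2$ has nonnegative coefficients. We give a self-contained proof in half a page. One substitution reduces the theorem to the unimodality of $(1+z)^a(1+z+z^2)^b$. The proof uses no symmetric functions, total positivity or lattice paths, and a few more lines give strong $q$-log-convexity. Separately, we give a short proof of the Schur function identity on which the original argument rests.
\end{abstract}

\section{Introduction}

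The Narayana polynomials of type $B$ are
\[
W_n=W_n(q)=\sum_{k=0}^n\binom nk^2q^k .
\]
The following theorem, which says that they are \emph{$q$-log-convex}, was conjectured by Liu and Wang \cite{LW}.

\begin{theorem}[Chen, Tang, Wang and Yang \cite{CTWY}]\label{main}
For every $n\ge1$, the polynomial $W_{n-1}W_{n+1}-W_n^2$ has nonnegative coefficients.
\end{theorem}

\paragraph{Previous proofs.}
The proof in \cite{CTWY} specializes a Schur function identity, which is established by a long induction with Pieri's rule.

The simplest earlier proof we know is due to Zhu \cite{Zhu}, and it also gives strong $q$-log-convexity (Theorem~\ref{strong} below). In its matrix form \cite{CLW,WZ}, it has four steps:
\begin{enumerate}
\item identify $(W_n)$ as the first column of a triangular array generated by a tridiagonal matrix;
\item check that the $2\times2$ minors of the tridiagonal matrix have nonnegative coefficients;
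\item transfer this property, by induction, to the $2\times2$ minors of the array;
\item pass from minors of the array to minors of the Hankel matrix $(W_{i+j})$.
\end{enumerate}
Wang and Zhu \cite{WZ} showed in this way that \emph{all} minors of $(W_{i+j})$ have nonnegative coefficients. Sokal obtained this independently from a continued fraction (see \cite{LLYZ}). Li, Li, Yang and Zhang \cite{LLYZ} gave a proof with a signed planar network and an involution, and Zeng \cite{Zeng} recently extended the result to a one-parameter family. Sun and Wang \cite{SW} gave a Motzkin path proof of the numerical form of Zhu's criterion.

A recent Cauchy--Schwarz argument of Liu and Pei \cite{LP} proves the second result of \cite{CTWY} (Theorem~\ref{preserve} below). It gives $W_{n-1}W_{n+1}\ge W_n^2$ for each real $q\ge0$, but not the coefficientwise statement of Theorem~\ref{main}.

\paragraph{What is new.}
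The theorems in this note are known. Our contribution is the proof of Theorem~\ref{main}, all of which is in Section~\ref{sec:proof}. We write $W_{n-1}W_{n+1}-W_n^2$ as a constant term in two variables, chosen so that they separate after expansion. This replaces all four steps above. There is no auxiliary array, no minor and no recurrence for $W_n$. The only inequality needed is a three-line lemma about integers, in which $q$ does not appear.

Section~\ref{sec:strong} extends the argument to strong $q$-log-convexity; we do not treat larger Hankel minors. Section~\ref{sec:other} gives short proofs of the two remaining theorems of \cite{CTWY}. Neither section is needed for Theorem~\ref{main}.

\section{The proof}\label{sec:proof}

Let $\mathcal F$ be the set of Laurent polynomials $(z+z^{-1})^a(z^2+1+z^{-2})^b$ with $a,b\ge0$. For $f\in\mathcal F$, let $d_k=d_k(f)$ be the coefficient of $z^k$ in $(z-z^{-1})f$. Since $f(z^{-1})=f(z)$, we have $d_{-k}=-d_k$, and in particular $d_0=0$.

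\begin{lemma}
$d_k(f)\ge0$ for all $f\in\mathcal F$ and $k\ge0$.
\end{lemma}

\begin{proof}
This holds for $f=1$. Multiplying $f$ by $z+z^{-1}$ or by $z^2+1+z^{-2}$ replaces $d_k$ by $d_{k-1}+d_{k+1}$ or by $d_{k-2}+d_k+d_{k+2}$. For $k\ge1$, a negative index occurs only in $d_{-1}+d_1+d_3$, which equals $d_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $q=t^2$, write $\CT$ for the constant term in $u$ and $v$, and let
\[
A=(1+tuv)\Bigl(1+\frac{t}{uv}\Bigr),\qquad
B=\Bigl(1+\frac{tu}{v}\Bigr)\Bigl(1+\frac{tv}{u}\Bigr).
\]
Since $(uv)^k(u/v)^l=1$ only when $k=l=0$, the binomial theorem gives $\CT A^iB^j=W_iW_j$. Hence
\begin{equation}\label{ct}
2\,(W_{n-1}W_{n+1}-W_n^2)=\CT\,(A-B)^2(AB)^{n-1}.
\end{equation}
Multiplying out, we find
\begin{align}
A-B&=t\,(u-u^{-1})(v-v^{-1}),\label{diff}\\
AB&=1+t^4+(t+t^3)(u+u^{-1})(v+v^{-1})\notag\\
&\qquad+t^2(u^2+1+u^{-2})+t^2(v^2+1+v^{-2}).\label{prod}
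\end{align}
By \eqref{prod}, $(AB)^{n-1}$ is a sum of terms $t^ef(u)g(v)$ with $f,g\in\mathcal F$. The constant term of $(z-z^{-1})^2f$ is $d_{-1}-d_1=-2d_1(f)$. So by \eqref{diff} each such term contributes $4\,d_1(f)\,d_1(g)\,t^{e+2}$ to \eqref{ct}, and $d_1(f)\,d_1(g)\ge0$ by the Lemma.
\end{proof}

\section{Remarks, and the strong form}\label{sec:strong}

\paragraph{Checking the expansions.}
Write $A=1+t^2+tX$ and $B=1+t^2+tY$, where $X=uv+(uv)^{-1}$ and $Y=u/v+v/u$. Then \eqref{diff} and \eqref{prod} follow at once from
\[
X\pm Y=(u\pm u^{-1})(v\pm v^{-1}),\qquad XY=u^2+u^{-2}+v^2+v^{-2}.
\]
As an example, take $n=3$. Among the members of $\mathcal F$ with $a+b\le2$, we have $d_1=1$ for $(a,b)=(0,0),(2,0),(0,2)$, and $d_1=0$ otherwise. The proof therefore gives
\[
W_2W_4-W_3^2=2q\bigl[(1+q^2)^2+q(1+q)^2+2q^2\bigr]=2q+2q^2+12q^3+2q^4+2q^5 .
\]

\paragraph{Sources of the ingredients.}
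The Lemma says that $(1+z)^a(1+z+z^2)^b$ is unimodal. It is a case of the classical fact that products of symmetric unimodal polynomials with nonnegative coefficients are unimodal \cite{St89}. The formula $W_n=\CT A^n$ is a form of Laplace's integral for the Legendre polynomials. The other coefficients of $A^n$ are, up to powers of $t$, the entries of Zhu's array. Doubling the variables as in \eqref{ct} is the usual way to prove Chebyshev's integral inequality. Passing to sums and differences of angles, here $uv$ and $u/v$, is familiar from Ginibre's correlation inequalities \cite{Gin}.

Group theory explains why the substitution works. For $|u|=|v|=1$ we have $AB=\det(I+tg)$, where $g\in SO(4)$ has eigenvalues $(uv)^{\pm1}$ and $(u/v)^{\pm1}$. Weyl's integration formula turns \eqref{ct} into
\[
W_{n-1}W_{n+1}-W_n^2=2q\int_{SO(4)}\det(I+\sqrt q\,g)^{n-1}\,dg ,
\]
and $u,v$ are the natural coordinates for the double cover $SU(2)\times SU(2)$. The proof does not use this interpretation.

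\medskip
The same argument proves strong $q$-log-convexity.

\begin{theorem}[Zhu \cite{Zhu}]\label{strong}
For $n\ge m\ge1$, the polynomial $W_{m-1}W_{n+1}-W_mW_n$ has nonnegative coefficients.
\end{theorem}

\begin{proof}
Let $\ell=n-m+1$. As in \eqref{ct},
\[
2\,(W_{m-1}W_{n+1}-W_mW_n)=\CT\,(A^\ell-B^\ell)(A-B)(AB)^{m-1}.
\]
Write $A^\ell=\sum_kp_k(t)(uv)^k$, where $p_k=p_{-k}$ has nonnegative coefficients. Then $B^\ell=\sum_kp_k(t)(u/v)^k$, so
\[
A^\ell-B^\ell=\sum_{k\ge1}p_k(t)\,(u^k-u^{-k})(v^k-v^{-k}).
\]
Each term $t^ef(u)g(v)$ of $(AB)^{m-1}$ thus contributes $4t^{e+1}\sum_{k\ge1}p_k(t)\,d_k(f)\,d_k(g)$, and the Lemma applies.
\end{proof}

\section{The other two theorems of Chen, Tang, Wang and Yang}\label{sec:other}

\subsection{The Schur function identity}

Most of \cite{CTWY} is devoted to the next identity. We have not needed it, but the same constant term proves it quickly. Let $e_k$ be the elementary symmetric functions, with $e_k=0$ for $k<0$, and let $E(z)=\sum_ke_kz^k$. We use two textbook formulas, the dual Cauchy identity and the bialternant formula \cite[Theorems 7.14.3 and 7.15.1]{EC2}:
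\[
\prod_{i=1}^4E(z_i)=\sum_\mu s_{\mu'}\;s_\mu(z_1,\dots,z_4),\qquad
s_\mu(z_1,\dots,z_4)=\frac{\det\bigl(z_i^{\,l_j}\bigr)}{\prod_{i<j}(z_i-z_j)} .
\]
Here $\mu$ runs over partitions with at most four parts, $\mu'$ is its conjugate, and $l_j=\mu_j+4-j$.

\begin{theorem}[{\cite[Theorem 3.1]{CTWY}}]\label{schur}
For $r\ge1$,
\[
\sum_{k=0}^r\bigl(e_{k-1}^2e_{r-k}^2+e_{k-2}e_ke_{r-k}^2-2e_{k-1}e_ke_{r-k-1}e_{r-k}\bigr)=\sum_\lambda s_\lambda ,
\]
where $\lambda$ runs over the partitions of $2r-2$ of the form $(4^{i_4},3^{2i_3},2^{2i_2},1^{2i_1})$.
\end{theorem}

\begin{proof}
Take $z=(x,x^{-1},y,y^{-1})$ and $\delta=x+x^{-1}-y-y^{-1}$, and let $\CT$ now refer to $x$ and $y$. We have $E(x)E(x^{-1})=\sum_jc_jx^j$ with $c_j=c_{-j}=\sum_ke_ke_{k+j}$. Hence
\[
4\,(c_0^2+c_0c_2-2c_1^2)=\CT\,\delta^2\prod_iE(z_i)=\sum_\mu s_{\mu'}\,\CT\,\delta^2s_\mu(z).
\]
The left side of the theorem is the part of $c_0^2+c_0c_2-2c_1^2$ of degree $2r-2$. The partition $\mu'$ has the stated form exactly when $\mu_1,\dots,\mu_4$ have the same parity, that is, when $l_1,\dots,l_4$ alternate in parity. So we must show that $\CT\delta^2s_\mu(z)$ is $4$ in this case and $0$ otherwise.

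We have $\prod_{i<j}(z_i-z_j)=(x-x^{-1})(y-y^{-1})\,\delta^2$. Laplace expansion of the bialternant's numerator along its first two rows gives
\[
\delta^2s_\mu(z)=\sum_{i<j}(-1)^{i+j+1}\,
\frac{x^{l_i-l_j}-x^{l_j-l_i}}{x-x^{-1}}\cdot
\frac{y^{l_h-l_k}-y^{l_k-l_h}}{y-y^{-1}},
\]
where $h<k$ are the two remaining indices. The first fraction has constant term $\varepsilon_{ij}$, which is $1$ if $l_i-l_j$ is odd and $0$ if it is even. Therefore
\[
\CT\,\delta^2s_\mu(z)=2\,(\varepsilon_{12}\varepsilon_{34}-\varepsilon_{13}\varepsilon_{24}+\varepsilon_{14}\varepsilon_{23}).
\]
All three products vanish unless exactly two of the $l_i$ are odd. If exactly two are odd, then $l_1$ has the same parity as just one other $l_j$, and the value is $0,4,0$ for $j=2,3,4$ respectively. The case $j=3$ is the alternating one.
\end{proof}

The last computation is the classical determination of the irreducible polynomial representations of $GL(4)$ that have an $SO(4)$-fixed vector.

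\subsection{Preservation of log-convexity}

For completeness we deduce the second result of \cite{CTWY}. We follow the method of \cite{LW,CTWY}, with a shorter check of the sign condition. A proof that does not use Theorem~\ref{main} is in \cite{LP}.

\begin{theorem}[{\cite[Theorem 1.3]{CTWY}}]\label{preserve}
If $(x_k)_{k\ge0}$ is nonnegative and log-convex, then so is $y_n=\sum_k\binom nk^2x_k$.
\end{theorem}

\begin{proof}
Fix $n\ge1$ and $0\le r\le2n$. For $0\le k\le r/2$ and $j=r-k$, put
\[
\alpha_{r,k}=\binom{n+1}k^2\binom{n-1}j^2+\binom{n+1}j^2\binom{n-1}k^2-2\binom nk^2\binom nj^2,
\]
halved if $k=j$. Then $y_{n-1}y_{n+1}-y_n^2=\sum_r\sum_k\alpha_{r,k}\,x_kx_{r-k}$, and $\sum_k\alpha_{r,k}\ge0$ by Theorem~\ref{main}.

Let $N=n+1$. If $j>N$, then $\alpha_{r,k}=0$. Otherwise put $a=N-k$, $b=N-j$, $s=a+b=2N-r\ge2$ and $p=ab$. Since $\binom nk=\binom Nk\frac aN$ and $\binom{n-1}k=\binom Nk\frac{a(a-1)}{Nn}$, the number $\alpha_{r,k}$ is a positive multiple of
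\begin{align*}
&N^2\bigl[a^2(a-1)^2+b^2(b-1)^2\bigr]-2n^2a^2b^2\\
&\qquad=N^2s^2(s-1)^2-2N^2(s-1)(2s-1)\,p+2(2n+1)\,p^2 .
\end{align*}
This is decreasing in $p$ for $p\le s^2/4$, because then $4(2n+1)p\le N^2s^2\le2N^2(s-1)(2s-1)$. Also $p$ increases with $k$. So $\alpha_{r,k}$ changes sign at most once as $k$ increases, from positive to negative.

Since the total $\sum_k\alpha_{r,k}$ is nonnegative, so is every initial partial sum. By log-convexity, $x_kx_{r-k}$ is nonnegative and nonincreasing for $0\le k\le r/2$. Summation by parts now gives $\sum_k\alpha_{r,k}\,x_kx_{r-k}\ge0$ for each $r$.
\end{proof}

\end{document}
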